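\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\trdeg}{trdeg}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}

\begin{document}

\title[McAdam's theorem for divisorial filtrations]{A short proof of McAdam's theorem for divisorial filtrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cutkosky proved that a $\QQ$-divisorial filtration $\{I_n\}$ of a local ring $R$ has analytic spread $\dim R$ if the maximal ideal is associated to some $I_n$. We give a short proof for all Noetherian local rings, in which the geometry of the earlier proofs is replaced by the normalization of one finitely generated subalgebra of the Rees algebra. We also determine which $\RR$-divisorial filtrations have maximal analytic spread.
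\end{abstract}

\maketitle

\section{Introduction}

Background on integral closure, Rees valuations and the analytic spread of an ideal is in \cite{HS}. The corresponding theory for filtrations is developed in \cite{CPS}.

Throughout, $R$ is a Noetherian local ring of dimension $d$, with maximal ideal $m_R$ and residue field $k$. A filtration $\mathcal I=\{I_n\}$ of $R$ is a chain of ideals $R=I_0\supsetneq I_1\supset I_2\supset\cdots$ with $I_mI_n\subset I_{m+n}$. Its Rees algebra and its analytic spread are
$$
R[\mathcal I]=\sum_{n\ge 0}I_nt^n\subset R[t]
\quad\mbox{and}\quad
\ell(\mathcal I)=\dim R[\mathcal I]/m_RR[\mathcal I].
$$
Although $R[\mathcal I]$ need not be Noetherian, every filtration satisfies
\begin{equation}\label{eqUpper}
\ell(\mathcal I)\le \dim R
\end{equation}
by \cite[Lemma 3.6]{CPS}. For the powers of an ideal, the case of equality is described by a theorem of McAdam.

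\begin{Theorem}[\cite{McA}, {\cite[Theorem 5.4.6]{HS}}]
If $R$ is formally equidimensional, then a proper ideal $I$ has analytic spread $d$ exactly when $m_R$ is associated to one of the integral closures $\overline{I^n}$.
\end{Theorem}

Suppose that $R$ is a domain and $\nu$ is a valuation of its quotient field which is nonnegative on $R$. Write $\kappa(\nu)$ for its residue field and $\mathfrak p=\{f\in R\mid \nu(f)>0\}$ for its center. One calls $\nu$ divisorial if $\trdeg_{\kappa(\mathfrak p)}\kappa(\nu)=\hgt\mathfrak p-1$. Such a valuation is discrete \cite[Theorem 9.3.2]{HS}, and we take its value group to be $\ZZ$. If $R$ is not a domain, we follow \cite{C3}: a divisorial valuation of $R$ is one of $R/P$, for a minimal prime $P$ with $\dim R/P=d$, and it takes the value $\infty$ on $P$. An $m_R$-valuation is a divisorial valuation with center $m_R$. For these, $\trdeg_k\kappa(\nu)=d-1$.

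A filtration is $\RR$-divisorial if it has a representation
\begin{equation}\label{eqRep}
I_n=\{f\in R\mid \nu_i(f)\ge na_i\mbox{ for }1\le i\le r\}\qquad(n\ge 0),
\end{equation}
where $r\ge 1$, the $\nu_i$ are divisorial valuations and $a_i\in\RR_{>0}$. (A coefficient $a_i\le 0$ would impose no condition.) It is $\QQ$-divisorial if the $a_i$ can be taken in $\QQ$. The representation is irredundant if deleting any one $\nu_i$ changes the filtration. Every representation can be made irredundant by deleting terms.

Our purpose is to give a simple proof of the following theorem of Cutkosky.

\begin{Theorem}\label{ThmMain}
Let $\mathcal I=\{I_n\}$ be a $\QQ$-divisorial filtration of a Noetherian local ring $R$. If $m_R\in\Ass(R/I_n)$ for some $n>0$, then $\ell(\mathcal I)=\dim R$, and $m_R\in\Ass(R/I_n)$ for all $n\gg0$.
\end{Theorem}

The theorem can fail for irrational coefficients \cite[Example 1.5]{C1}. The next statement says exactly when it does.

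\begin{Theorem}\label{ThmReal}
Let (\ref{eqRep}) be an irredundant representation of an $\RR$-divisorial filtration $\mathcal I$. Then $\ell(\mathcal I)=\dim R$ if and only if, for some $j$, $\nu_j$ is an $m_R$-valuation and $a_j\in\QQ$.
\end{Theorem}

In particular we recover \cite[Theorem 1.4]{C1} and \cite[Theorem 1.2]{C3}.

\begin{Corollary}\label{CorEquiv}
For a $\QQ$-divisorial filtration $\mathcal I=\{I_n\}$ of a Noetherian local ring $R$, these conditions are equivalent.
\begin{enumerate}
\item[1)] $\ell(\mathcal I)=\dim R$.
\item[2)] $m_R\in\Ass(R/I_n)$ for all $n\gg 0$.
\item[3)] $m_R\in\Ass(R/I_n)$ for some $n>0$.
\end{enumerate}
\end{Corollary}

Cutkosky first proved Theorem \ref{ThmMain} for normal excellent rings of dimension two, by Zariski decomposition \cite{C4}. In \cite[Theorem 1.3]{C1} he treated excellent local domains of equicharacteristic zero or of dimension at most three, using resolution of singularities and a local form of Nakayama's $\sigma$-decomposition. Alterations gave further cases in \cite{C2}. The implication from 1) to 2) in Corollary \ref{CorEquiv} is due to Cutkosky and Sarkar \cite{CPS}.

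The closest work to ours is Cutkosky's recent paper \cite{C3}, which proves the theorem for all Noetherian local rings. That proof has two parts. The first uses an irredundant representation to find $d$ algebraically independent elements in a quotient of $R[\mathcal I]/m_RR[\mathcal I]$. It is elementary and we keep it: Lemmas \ref{LemmaAss} and \ref{LemmaElements} below are arguments from \cite[Section 3]{C3}. The second part must pass from transcendence degree to Krull dimension in a ring which need not be Noetherian. For this, \cite{C3} moves the valuation to an excellent quotient of $\hat R$ using Abhyankar's inequality, realizes it by a divisor on a normal projective model, and embeds its associated graded ring in the section ring of a suitable ample divisor. It concludes with the finite generation of that section ring and a theorem of Kemper and Trung \cite[Corollary 4.7]{KT} on subalgebras of affine algebras.

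Our contribution is Proposition \ref{PropKey}, which replaces all of this second part by one step. We adjoin the $d$ elements and one more to $R$, normalize, and observe that the entire Rees algebra lies in the normalization once a single element is inverted. No completion, projective model, ample divisor or theory of subalgebras is needed. The tools themselves are old. Reading off valuations from the height one primes of a normalized Rees algebra is the classical construction of Rees valuations \cite[Chapter 10]{HS}, and inverting an element is a familiar way to handle subalgebras of affine algebras. As for Theorem \ref{ThmReal}, we have not seen it stated, but its ``if'' part can also be extracted from \cite{C3}, and our proof of its ``only if'' part refines the reduction modulo an element used there.

\section{Irredundant representations}

In this section (\ref{eqRep}) is an irredundant representation of an $\RR$-divisorial filtration. Irredundancy says that for each $j$ there are $g\in R$ and $N\in\ZZ_{>0}$ with
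\begin{equation}\label{eqg}
\nu_j(g)<Na_j\quad\mbox{and}\quad \nu_i(g)\ge Na_i\mbox{ for }i\ne j.
\end{equation}

\begin{Lemma}\label{LemmaAss}
If $m_R\in\Ass(R/I_n)$ for some $n$, then some $\nu_j$ is an $m_R$-valuation. If some $\nu_j$ is an $m_R$-valuation, then $m_R\in\Ass(R/I_n)$ for all $n\gg0$.
\end{Lemma}

\begin{proof}
Suppose that $m_R=I_n:f$. Then $\nu_j(f)<na_j\le\nu_j(xf)$ for some $j$ and all $x\in m_R$, so $\nu_j$ is positive on $m_R$.

Now let $\nu_j$ be an $m_R$-valuation, take $g$ and $N$ as in (\ref{eqg}), and put $f=g^{\lceil n/N\rceil}$. Then $\nu_i(f)\ge na_i$ for $i\ne j$, while $\nu_j(f)<na_j$ if $n\gg 0$. For such $n$ the class of $f$ in $R/I_n$ is nonzero and is killed by a power of $m_R$.
\end{proof}

\begin{Lemma}\label{LemmaElements}
Suppose that $\nu_j$ is an $m_R$-valuation and $a_j\in\QQ$. Then there are $e>0$ and $x_1,\ldots,x_d\in I_e$, all with $\nu_j$-value $ea_j$, such that the residues of $x_2/x_1,\ldots,x_d/x_1$ in $\kappa(\nu_j)$ are algebraically independent over $k$.
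\end{Lemma}

\begin{proof}
Lift a transcendence basis of $\kappa(\nu_j)$ over $k$ to fractions $u_2/u_1,\ldots,u_d/u_1$, with all $u_l\in m_R$ and $\nu_j(u_1)<\infty$. The $u_l$ have a common $\nu_j$-value $b>0$. Take $g$ and $N$ as in (\ref{eqg}). As $a_j$ is rational, there are $p,q\in\ZZ_{>0}$ with $p(Na_j-\nu_j(g))=qb$. Put $e=pN$ and $x_l=g^pu_l^q$. Then $\nu_j(x_l)=ea_j$, and $\nu_i(x_l)\ge ea_i$ for $i\ne j$, so $x_l\in I_e$. The residues of $x_2/x_1,\ldots,x_d/x_1$ are the $q$-th powers of the chosen basis.
\end{proof}

\section{Normalizing a subalgebra of the Rees algebra}

We use two textbook results.

\smallskip
\noindent{\it The dimension inequality} \cite[Theorem 15.5]{Ma}. If $R\subset A$ are domains with $R$ Noetherian, $\mathfrak p$ is a prime of $A$ and $\mathfrak q=\mathfrak p\cap R$, then
$$
\hgt\mathfrak p+\trdeg_{\kappa(\mathfrak q)}\kappa(\mathfrak p)\le \hgt\mathfrak q+\trdeg_RA.
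$$

\noindent{\it The Mori--Nagata theorem} \cite[Theorem 4.10.5]{HS}. The normalization $B$ of a Noetherian domain $A$ is a Krull domain. That is, the localizations of $B$ at its height one primes are discrete valuation rings, their intersection is $B$, and each nonzero element of $B$ lies in only finitely many height one primes.

\smallskip
For excellent $R$, as in \cite{C1}, the second result is not needed. The ring $A$ below is then excellent, so $B$ is a Noetherian normal domain.

\begin{Proposition}\label{PropKey}
Let $\mathcal I$ be any filtration of $R$. Let $\nu$ be an $m_R$-valuation and $a\in\RR_{>0}$ be such that $\nu(f)\ge na$ for all $n$ and all $f\in I_n$. Suppose that for some $e>0$ there are $x_1,\ldots,x_d\in I_e$ of value $ea$ such that the residues of $x_2/x_1,\ldots,x_d/x_1$ are algebraically independent over $k$. Then $\ell(\mathcal I)=d$.
\end{Proposition}

\begin{proof}
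By (\ref{eqUpper}) it suffices to show that $\ell(\mathcal I)\ge d$. Dividing $R$ by the minimal prime $\nu^{-1}(\infty)$ preserves the hypotheses and replaces $S=R[\mathcal I]$ by a quotient. So we may assume that $R$ is a domain, with quotient field $K$.

Let $W$ be the valuation ring of the Gauss extension of $\nu$ to $K(t)$,
$$
\textstyle\nu\left(\sum f_nt^n\right)=\min_n\{\nu(f_n)-na\},
$$
and let $\rho$ be the map from $W$ to its residue field. Then $S\subset W$, and $\rho(S)$ is a quotient of $S/m_RS$. Set
$$
A=R[x_1t,\ x_1t^e,\ldots,x_dt^e]\subset S,
$$
so that $S\subset R[t]\subset A[1/x_1]$. By the formula for $\nu$, the element $\rho(x_1t^e)$ is transcendental over the residue field of $\nu|_K$. Hence the finitely generated $k$-domain $\rho(A)$ has transcendence degree at least $d$. By the dimension inequality, the prime $A\cap\ker\rho$ has height at most one.

Let $B\subset W$ be the normalization of $A$, and let $Q=B\cap\ker\rho$. Since $B$ is integral over $A$ and $0\ne x_1\in Q$, the prime $Q$ has height one. Thus $B_Q$ is a discrete valuation ring of $K(t)$ dominated by $W$, and so $B_Q=W$. Let $Q_1,\ldots,Q_h$ be the other height one primes of $B$ containing $x_1$, and choose $s\in B\setminus Q$ lying in all of them. We claim that
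\begin{equation}\label{eqSandwich}
A\subset S\subset B[1/s].
\end{equation}
Indeed, an element $z\in S$ lies in $B_Q$ and in $B[1/x_1]$, so it lies in the localization of $B$ at every height one prime except possibly $Q_1,\ldots,Q_h$. For $n\gg0$, the element $s^nz$ lies in each $B_{Q_i}$ as well, and hence in $B$.

Now apply $\rho$ to (\ref{eqSandwich}). The domain $\rho(B)$ is integral over $\rho(A)$, so $\rho(s)\ne 0$ divides in $\rho(B)$ a nonzero $c\in\rho(A)$, namely the constant term of an integral equation of least degree. Therefore
$$
\rho(A)[1/c]\subset\rho(S)[1/c]\subset\rho(B)[1/c],
$$
and these extensions are integral. The first ring is a finitely generated $k$-domain of transcendence degree at least $d$, so
$$
\ell(\mathcal I)\ge\dim\rho(S)\ge\dim\rho(S)[1/c]=\dim\rho(A)[1/c]\ge d.\qedhere
$$
\end{proof}

\section{Analytic spread and associated primes}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
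Take an irredundant representation (\ref{eqRep}) with rational coefficients. By Lemma \ref{LemmaAss}, some $\nu_j$ is an $m_R$-valuation and $m_R\in\Ass(R/I_n)$ for all $n\gg0$. Lemma \ref{LemmaElements} supplies the hypotheses of Proposition \ref{PropKey} with $\nu=\nu_j$ and $a=a_j$. Hence $\ell(\mathcal I)=d$.
\end{proof}

\section{Real coefficients and the converse}

\begin{proof}[Proof of Theorem \ref{ThmReal}]
The ``if'' part is Lemma \ref{LemmaElements} together with Proposition \ref{PropKey}.

For the other direction, suppose that $a_i$ is irrational whenever $\nu_i$ is an $m_R$-valuation. (There may be no such $i$.) Since $R$ has a divisorial valuation, $d\ge1$. By prime avoidance, choose $x\in m_R$ outside the minimal primes of $R$ and outside the centers of those $\nu_i$ which are not $m_R$-valuations. Let $R'=R/xR$ and $\mathcal I'=\{I_nR'\}$. The kernel of the surjection $R[\mathcal I]\rightarrow R'[\mathcal I']$ is $\sum_n(I_n\cap xR)t^n$. We show that it lies in the radical of $xR[\mathcal I]$.

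This is clear in degree zero, so let $n>0$ and $f=xy\in I_n$. If $\nu_i$ is not an $m_R$-valuation, then $\nu_i(y)=\nu_i(f)$, so $\nu_i(yf^p)\ge(p+1)na_i$ for all $p>0$. If $\nu_i$ is an $m_R$-valuation, then $\nu_i(f)>na_i$ because $na_i\notin\ZZ$, so the same inequality holds for $p\gg0$. Thus for large $p$ we have $yf^p\in I_{(p+1)n}$, and $(ft^n)^{p+1}\in xR[\mathcal I]$.

It follows that $R[\mathcal I]/m_RR[\mathcal I]$ and $R'[\mathcal I']/m_RR'[\mathcal I']$ have the same spectrum. By (\ref{eqUpper}), $\ell(\mathcal I)=\ell(\mathcal I')\le\dim R'=d-1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CorEquiv}]
Theorem \ref{ThmReal} and Lemma \ref{LemmaAss} show that 1) implies 2). Clearly 2) implies 3), and 3) implies 1) by Theorem \ref{ThmMain}.
\end{proof}

\end{document}
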